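\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\F{{\bf F}}
\def\Lm{\Lambda}
\def\ga{\gamma}
\def\al{\alpha}
\def\bt{\beta}
\def\cN{{\mathcal N}}
\def\cB{{\mathcal B}}
\def\cP{{\mathcal P}}
\def\rank{\mathop{\rm rank}}
\def\hb{\hfill$\Box$}

\title{Enhanced Morse inequalities, non-hyperbolic closed geodesics and linear growth on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first prove Morse inequalities modulo a prime $p$ which relate the cancellations among closed geodesics of index near $k$ to those of index near $pk$. We then apply them to a bumpy Finsler metric on a compact simply connected manifold $M$ with $H^*(M;\Q)\cong T_{d,n+1}(x)$. If only finitely many prime closed geodesics are non-hyperbolic, then either there are finitely many prime closed geodesics altogether, or the number of those of length at most $L$ grows at least linearly in $L$. For even $d$ we obtain either linear growth or at least $\frac{dn(n+1)}{2}$ non-hyperbolic prime closed geodesics, provided every closed geodesic of index zero has smaller mean index than every prime closed geodesic of odd index. Duan, Long and Wang proved this bound assuming that there are finitely many prime closed geodesics and that none has index zero. For metrics with only hyperbolic closed geodesics, Hingston's growth rate $L/\log L$ is improved to $L$.
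\end{abstract}

\section{Introduction and main results}

The Morse inequalities on the free loop space, combined with index iteration theory, underlie most multiplicity results for closed geodesics. They record that closed geodesics which are not needed for the homology cancel in pairs of adjacent indices. They do not record how such a cancellation affects the iterates of the pair.

In this paper we measure that effect. Suppose that two hyperbolic closed geodesics of indices $k$ and $k+1$ cancel. Their $p$-th iterates then cancel in the fixed point set of the rotation of order $p$, although their indices differ by $p$. We show that other closed geodesics must fill this gap, and that these cancel among themselves in a way which allows the argument to be repeated. The precise statements are Theorems 3.2 and 3.3, which we call the enhanced Morse inequalities.

By the theorems of Gromoll and Meyer \cite{GrM} and of Vigu\'e-Poirrier and Sullivan \cite{ViS}, a compact simply connected manifold $M$ can carry a metric with finitely many prime closed geodesics only if
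\begin{equation}\label{coh}
H^*(M;\Q)\cong T_{d,n+1}(x)=\Q[x]/(x^{n+1}),\qquad \deg x=d\ge 2,\quad n\ge 1 .
\end{equation}
Here $\dim M=dn$, and $n=1$ if $d$ is odd. Katok \cite{Kat} found such Finsler metrics on the rank one symmetric spaces. They have $\frac{dn(n+1)}2$ prime closed geodesics for even $d$ and $d+1$ for odd $d$, all elliptic (cf. \cite{Zil}). Anosov \cite{Ano} conjectured that on spheres these numbers are minimal. Bangert and Long \cite{BaL} proved this for $S^2$, and Wang \cite{Wan} proved it for bumpy pinched spheres.

We identify closed geodesics which differ by a shift of the parameter. We do not identify a closed geodesic with its reverse, and the metric need not be reversible. Every closed geodesic $\ga$ is an iterate $c^m$ of a unique {\it prime} one, and $m$ is its {\it multiplicity}. We write $\ell(\ga)$, $i(\ga)$ and $\hat i(\ga)=\lim_{m\to\infty} i(\ga^m)/m$ for its length, Morse index and mean index. It is {\it hyperbolic} if its linearized Poincar\'e map has no eigenvalue of modulus one, and {\it good} if $i(c^m)-i(c)$ is even. The metric is {\it bumpy} if all closed geodesics are non-degenerate. We put
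$$ \cN(L)=\#\{c \mid c \mbox{ is a prime closed geodesic with } \ell(c)\le L\}. $$

Duan, Long and Wang (Theorem 1.1 of \cite{DLW}) proved that a bumpy metric on a manifold satisfying (\ref{coh}) with even $d$ has at least $\frac{dn(n+1)}2$ non-hyperbolic prime closed geodesics of odd index. They made two assumptions: that $\cN$ is bounded, and that no closed geodesic has index zero. Ginzburg, G\"urel and Macarini \cite{GGM} extended the result to Reeb flows on prequantization bundles under assumptions of the same kind. Duan and Xie obtained the exact count when all closed geodesics are elliptic \cite{DuX1}, and determined the integral cohomology of $M$ when $\cN$ is bounded \cite{DuX2}. Shelukhin and Zhang \cite{ShZ} recently showed that on pinched spheres a hyperbolic closed geodesic forces $\cN$ to be unbounded in most cases. These results give no rate of growth for $\cN$. The closest quantitative result we know is due to Hingston \cite{Hin}. For a Riemannian metric with only hyperbolic closed geodesics, on a manifold with the rational homotopy type of a rank one symmetric space, she proved $\liminf_{L\to\infty}\cN(L)\log L/L>0$.

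We say that the prime closed geodesics have {\it at least linear growth} if
\begin{equation}\label{lin}
\liminf_{L\to\infty}\frac{\cN(L)}{L}>0 .
\end{equation}
We also use the following condition, which holds trivially if no closed geodesic has index zero.

\medskip

{\bf (I)} {\it $\hat i(\ga)<\hat i(c)$ whenever $\ga$ is a closed geodesic of index zero, prime or not, and $c$ is a prime closed geodesic of odd index.}

\medskip

Our main result weakens both assumptions of \cite{DLW}.

\medskip

{\bf Theorem 1.1.} {\it Let $(M,F)$ be a compact simply connected bumpy Finsler manifold satisfying (\ref{coh}) with even $d$, and assume {\rm (I)}. If (\ref{lin}) fails, then there are at least $\frac{dn(n+1)}{2}$ non-hyperbolic prime closed geodesics. More precisely, either infinitely many prime closed geodesics are non-hyperbolic, or there are finitely many prime closed geodesics altogether and at least $\frac{dn(n+1)}{2}$ of them are non-hyperbolic with odd index.}

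\medskip

It follows from two theorems, neither of which has an index assumption. The first one also covers odd $d$.

\medskip

{\bf Theorem 1.2.} {\it Let $(M,F)$ be a compact simply connected bumpy Finsler manifold satisfying (\ref{coh}), with only finitely many non-hyperbolic prime closed geodesics. Then either there are finitely many prime closed geodesics, or (\ref{lin}) holds.}

\medskip

We outline its proof in three steps. Let $w(j)$ be the number of cancellations modulo $p$, in even degrees, which involve a closed geodesic of odd index $j$. It is at most twice the number of closed geodesics of index $j$.

{\bf Step 1.} Up to an error $B$ independent of $p$, the enhanced Morse inequalities say two things. First, $w(j)\ge w(k)$ for all odd $j$ in one of the intervals $(pk-p,pk)$ and $(pk,pk+p)$. Second, if $p\nmid k$, then $w(pk)$ exceeds $w(k)$ by the number of hyperbolic prime closed geodesics of index $p$.

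{\bf Step 2.} Apart from two cases which are treated directly, we find a prime $p$ which is the index of more than $2B$ hyperbolic prime closed geodesics. Using the two inequalities alternately, we gain one cancellation whenever the index is multiplied by about $p^2$. This gives indices $k$ which carry at least a constant times $\log k$ closed geodesics of length $O(k)$.

{\bf Step 3.} The first inequality, now with very large primes, transfers these logarithmic multiplicities to a positive proportion of all prime indices. A hyperbolic closed geodesic of prime index is prime unless it is an iterate of one of index $1$. The prime number theorem then gives (\ref{lin}).

\medskip

For the second theorem, suppose that there are finitely many prime closed geodesics, and put
\begin{equation}\label{def}
\delta(F)=\min_{z>0}\Big(\#\{\ga\mid i(\ga)=0,\ \hat i(\ga)\ge z\}
+\#\{\ga \mbox{ good}\mid i(\ga)\mbox{ odd},\ \hat i(\ga)<z\}\Big).
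\end{equation}

{\bf Theorem 1.3.} {\it Let $(M,F)$ be a compact simply connected bumpy Finsler manifold satisfying (\ref{coh}) with even $d$, with finitely many prime closed geodesics. Then at least $\frac{dn(n+1)}{2}-2\delta(F)$ of them are non-hyperbolic with odd index.}

\medskip

{\bf Corollary 1.4.} {\it Let $(M,F)$ be a compact simply connected bumpy Finsler manifold satisfying (\ref{coh}). Then (\ref{lin}) holds in each of the following cases.

(i) $d$ is even, the flag curvature is non-negative, and fewer than $\frac{dn(n+1)}2$ prime closed geodesics are non-hyperbolic.

(ii) $M=S^d$ with odd $d$, all closed geodesics have index at least $2$, and fewer than $d-1$ prime closed geodesics are non-hyperbolic.

(iii) All closed geodesics are hyperbolic, and either $d$ is even or $F$ is Riemannian.}

\medskip

{\bf Remark 1.5.} (i) The number $\frac{dn(n+1)}2$ in Theorem 1.1 is sharp by Katok's examples.

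(ii) The conjecture in \cite{DLW} predicts that Theorem 1.1 holds without (I). We have not proved this. By Theorems 1.2 and 1.3, the only case left open is that of finitely many prime closed geodesics with $\delta(F)>0$.

(iii) We do not know whether the linear rate is optimal, or whether Theorem 1.2 holds for all bumpy metrics.

\medskip

Throughout, $p$, $q$ and $P$ denote odd primes, $\F_p$ is the field with $p$ elements, and $\Z_p\subset S^1=\R/\Z$ is the subgroup of order $p$. From now on $(M,F)$ is compact, simply connected and bumpy, and satisfies (\ref{coh}).

\section{Morse theory of closed geodesics}

Let $\Lm$ be the space of $H^1$-loops in $M$, with the $S^1$-action by rotation and the energy $E(\ga)=\frac12\int_0^1F(\dot\ga)^2$. Put $\Lm^t=\{2E\le t^2\}$. Thus $\Lm^0=M$, and a closed geodesic lies in $\Lm^t$ exactly when its length is at most $t$. Since $F$ is bumpy, there are finitely many of these for each $t$. We write $\ell_{\min}$ for the least length of a closed geodesic. We refer to \cite{Rad2} and \cite{BaL} for the critical point theory of $E$.

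\medskip

{\bf Lemma 2.1.} (cf. \cite{Bot}, \cite{Rad2}, \cite{Lon}) {\it Let $\ga$ be a closed geodesic and $m\ge1$.

(i) $|i(\ga^m)-m\hat i(\ga)|<\dim M$.

(ii) $i(\ga^m)\ge i(\ga)$, and $i(\ga^m)-i(\ga)$ is even if $m$ is odd.

(iii) If $\ga$ is hyperbolic, then $i(\ga^m)=m\,i(\ga)$. If $\hat i(\ga)=0$, then $i(\ga^m)=0$.}

\medskip

In particular $\ga^p$ is good if and only if $\ga$ is good, and every closed geodesic of index zero is good. Let $M_j(t)$ be the number of good closed geodesics of index $j$ and length at most $t$. Put $M_j=\sup_tM_j(t)$, which may be infinite.

Enumerate the prime closed geodesics. Order all closed geodesics by length, and break ties by the numbers of the underlying prime ones. Then $\al<\bt$ if and only if $\al^p<\bt^p$. The invariant sets
$$ \Lm_\ga=\{E<E(\ga)\}\cup\bigcup_{\ga'\le\ga}S^1\cdot\ga' $$
filter $\Lm$, and $\Lm^t$ is equivariantly homotopy equivalent to the last stage it contains. Up to equivariant homotopy, $\Lm_\ga$ arises from the preceding stage by attaching the negative disc bundle over the circle $S^1\cdot\ga$. This bundle has rank $i(\ga)$ and is orientable exactly when $\ga$ is good. So the relative homology over $\F_p$ vanishes if $\ga$ is not good. Otherwise it is $\F_p$ in each of the degrees $i(\ga)$ and $i(\ga)+1$.

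The system of groups $H_e(\Lm_\ga,\Lm^0;\F_p)$ decomposes uniquely into {\it bars} (cf. \cite{Bar}). A finite bar $(\al,\bt)$ of degree $e$ is a class which appears at the stage $\al$ and dies at the stage $\bt>\al$. Both ends are good, and
\begin{equation}\label{ends}
i(\al)\in\{e-1,e\},\qquad i(\bt)\in\{e,e+1\}.
\end{equation}
The number of infinite bars of degree $e$ is $\dim H_e(\Lm,\Lm^0;\F_p)$. Each closed geodesic begins at most one bar of even degree, and ends at most one.

Let $b_e=\dim H^{S^1}_e(\Lm,\Lm^0;\Q)=\dim H_e(\Lm/S^1,\Lm^0;\Q)$.

\medskip

{\bf Lemma 2.2.} {\it (i) $M_j\le M_{j-1}+M_{j+1}+n+1$ for all $j\ge1$.

(ii) There is $p_0\ge3$ such that $\dim H_e(\Lm,\Lm^0;\F_p)\le n+1$ for all $e$ and all $p\ge p_0$.}

\medskip

{\bf Proof.} (i) In rational equivariant homology a good closed geodesic of index $j$ contributes one generator, of degree $j$, and the other closed geodesics contribute nothing. This generator either begins one of the $b_j$ infinite bars or is paired with a generator of degree $j\pm1$. By Theorem 2.4 of \cite{Rad1} (Lemma 2.4 of \cite{DLW}) we have $b_j\le n+1$.

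(ii) For large $p$ we have $H^*(M;\F_p)\cong\F_p[x]/(x^{n+1})$. By the Eilenberg--Moore spectral sequence, the Poincar\'e series of the based loop space is bounded termwise by $(1+z^{d-1})/(1-z^{d(n+1)-2})$. The coefficients of this series are at most $1$. Now use the Serre spectral sequence of the evaluation map $\Lm\to M$, which has the constant loops as a section. \hb

\medskip

For Riemannian metrics, estimates like the next one are due to Nabutovsky and Rotman \cite{NaR} and to Block, Manin and Weinberger \cite{BMW}. We include a proof for Finsler metrics. It combines Gromov's argument \cite{Gro} with Bangert's device of moving a loop one piece at a time (cf. \cite{BaK}).

\medskip

{\bf Lemma 2.3.} {\it There is $C\ge1$, independent of $p$, such that every finite bar $(\al,\bt)$ of degree $e$ satisfies $\ell(\bt)\le\ell(\al)+C(e+1)$.}

\medskip

{\bf Proof.} Since $\Lm^0$ is a retract of $\Lm$, it suffices to show that an $e$-cycle in $\Lm^t$ which bounds in $\Lm$ bounds in $\Lm^{t+C(e+1)}$.

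Fix a Riemannian metric and $\eta>0$ such that $10\eta$ is less than its injectivity radius. Triangulate $M$ by simplices of diameter less than $\eta$. For points $a,a'$ at distance at most $3\eta$, let $\sigma_0(a,a')$ be the short geodesic joining them. Choose a smooth homotopy from the identity to a map $\phi:M\to M$ which sends a neighbourhood of every vertex to one point $o$. If $a$ and $a'$ are vertices, then $\phi\circ\sigma_0(a,a')$ is a contractible loop at $o$. There are finitely many such pairs. So we can smoothly deform the family $\phi\circ\sigma_0$, with fixed end points, to a family $\sigma_1$ such that $\sigma_1(a,a')$ is constant whenever $a$ and $a'$ are vertices. The constant $C_1$ below depends only on $F$ and on these choices.

Let a bounding chain be carried by a family of loops $\ga_z$, where $z$ runs through a finite complex of dimension $e+1$. After a small deformation the loops are smooth and the cycle lies in $\Lm^{t+1}$. Choose $N$ such that all arcs $\ga_z([\frac hN,\frac{h+1}N])$ have diameter less than $\eta$. Push the map $z\mapsto(\ga_z(h/N))_h\in M^N$ into the $(e+1)$-skeleton of the product cell structure, keeping each point in its closed cell. We get points $a_h(z)$ within $\eta$ of $\ga_z(h/N)$, of which at most $e+1$ are not vertices. Hence the loop $\ga_z'$ composed of the paths $\sigma_1(a_h(z),a_{h+1}(z))$ has $F$-length at most $C_1(e+1)$.

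Join $\ga_z$ pointwise by short geodesics to the polygon with corners $a_h(z)$, and then follow the homotopy from $\sigma_0$ to $\sigma_1$. In this way $\ga_z(\theta)$ moves to $\ga'_z(\theta)$ along a path $\tau_\theta$ of $F$-length at most $C_1$ in either direction. The loops
$$ \tau_0*\ga'_z|_{[0,\theta]}*\tau_\theta^{-1}*\ga_z|_{[\theta,1]},\qquad 0\le\theta\le1, $$
together with the insertion of $\tau_0$ and $\tau_0^{-1}$ at the beginning and their removal at the end, deform $\ga_z$ to $\ga_z'$. Their lengths are at most $\ell(\ga_z)+C_1(e+3)$. Apply this homotopy to the cycle, and add the chain carried by the loops $\ga_z'$. We see that the cycle bounds a chain of loops of length at most $t+1+C_1(e+3)$.

Finally, reparametrize each loop with time density proportional to $F(\dot\ga)+1$. A loop of length $\ell$ then lies in $\Lm^{\ell+1}$. The energy is convex in the time density, so linear interpolation of the densities keeps the original cycle in $\Lm^{t+2}$. \hb

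\medskip

The following consequence of the enhanced common index jump theorem is contained in Section 4.1 of \cite{DLW}. See (4.5)--(4.7), (4.15), (4.17), (4.34) and the computation of the Betti sum in (4.23)--(4.25) of the arXiv version. The proofs of these formulae use neither positivity of the indices nor irreversibility.

\medskip

{\bf Theorem 2.4.} {\it Let $d$ be even, and suppose that the prime closed geodesics are $c_1,\dots,c_u$, all with positive mean index. Fix $\bar m\ge1$. There are integers $e_k$ with $|e_k|<\dim M$, and $e_k=0$ if $c_k$ is hyperbolic, with the following property. For each $\varepsilon\in\{1,-1\}$ there are tuples $(N,m_1,\dots,m_u)$ of positive integers, with $N$ arbitrarily large, such that}
\begin{gather}
i(c_k^{2m_k})=2N+\varepsilon e_k,\qquad i(c_k^{2m_k\pm m})=2N\pm i(c_k^m)\quad(1\le m\le\bar m),\label{jump}\\
\sum_{k=1}^u\ \sum_{\substack{1\le m\le 2m_k\\ c_k^m\ {\rm good}}}(-1)^{i(c_k^m)}
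=\sum_{e=0}^{2N}(-1)^eb_e-\frac{dn(n+1)}4 .\label{sum}
\end{gather}

\section{The enhanced Morse inequalities}

Fix an odd prime $p$ and numbers $0\le s<T$. Let $\cB(s,T)$ be the set of finite bars $(\al,\bt)$ of {\it even} degree with $s<\ell(\al)$ and $\ell(\bt)\le T$. For $k\ge0$ put
$$ g(k;s,T)=\#\{(\al,\bt)\in\cB(s,T)\mid i(\al)\le k<i(\bt)\}. $$
Let $j$ be odd. By (\ref{ends}), $g(j;s,T)$ counts the bars in $\cB(s,T)$ with $i(\al)=j$, and $g(j-1;s,T)$ counts those with $i(\bt)=j$. No bar is of both kinds. We put
\begin{equation}\label{w}
w(j;s,T)=g(j-1;s,T)+g(j;s,T),\qquad\mbox{so that}\qquad w(j;s,T)\le 2M_j(T).
\end{equation}
These numbers depend on $p$. Let $\cP(s,T)$ consist of the following pairs:

(a) the pairs $(\ga,\ga)$, where $\ga$ is good, $i(\ga)$ is odd, $s<\ell(\ga)\le T$, and $p$ does not divide the multiplicity of $\ga$;

(b) the pairs $(\al^p,\bt^p)$, where $(\al,\bt)\in\cB(s/p,T/p)$.

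Let $V=X\oplus Y$ be the graded $\F_p$-vector space with two basis vectors $x_\ga\in X$ and $y_\ga\in Y$ for each good $\ga$ with $s<\ell(\ga)\le T$. Their degrees are the even and the odd one, respectively, of the numbers $i(\ga)$ and $i(\ga)+1$. The order of the closed geodesics filters $V$. The {\it leading term} of a non-zero vector of $X$ or $Y$ is the largest $\ga$ which occurs in it. The number of different leading terms in a subspace of $X$ or $Y$ equals its dimension. We write $\pi_e$ for the projection of $V$ onto the part of degree at most $e$.

\medskip

{\bf Lemma 3.1.} {\it There are filtration preserving operators $\partial_l$ on $V$ of degree $2l-1$, for $l\ge0$, such that $\partial=\sum_l\partial_l$ satisfies $\partial^2=0$ and the following hold.

(i) The filtered complex $(V,\partial_0)$ computes the system $H_*(\Lm_\ga,\Lm^s;\F_p)$. In particular, the leading terms in $\partial_0Y$ are the first entries of the bars in $\cB(s,T)$. The leading terms in $Y\cap\ker\partial_0$ are those $\bt$ which are not second entries of such bars.

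(ii) $H^{S^1}_*(\Lm^T,\Lm^s;\F_p)$ is the homology of the complex which in degree $e$ has the term $\bigoplus_{l\ge0}V_{e-2l}$ and the differential $\pi_{e-1}\partial$.

(iii) $Y$ has a basis $\{\tilde y_\bt\}$, where $\tilde y_\bt$ has leading term $\bt$, with the following property. If $(\al,\bt)\in\cP(s,T)$, then $\partial\tilde y_\bt$ has leading term $\al$. For all other $\bt$ we have $\partial\tilde y_\bt=0$.

(iv) For a pair $(\ga,\ga)$ of type {\rm (a)}, $\partial_1y_\ga$ has leading term $\ga$.}

\medskip

{\bf Proof.} The circle action defines an operator $\Delta$ of degree one on the singular chains of $(\Lm^T,\Lm^s)$. It preserves the filtration, and together with the boundary operator it computes the equivariant homology of every stage \cite{Jon}. Over a field, a complex with a finite filtration has a filtered deformation retract whose graded pieces are the homology groups of the original graded pieces. Here this retract is $(V,\partial_0)$. The homological perturbation lemma transfers $\Delta$ to the operators $\partial_l$ with $l\ge1$. This gives (i), and it gives (ii) for every stage of the filtration. In particular, for large even $e$ the system $H_e^{S^1}(\Lm_\ga,\Lm^s;\F_p)$ is the even homology of the filtered $\Z/2$-graded complex $(V,\partial)$.

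For large $e$ this system does not change if all spaces are replaced by their $\Z_p$-fixed point sets. This is the localization theorem (cf. \cite{Hin} and Section 2.3 of \cite{CDZ}), and it can be checked one stage at a time. A good closed geodesic of multiplicity $m$ contributes the shifted homology of the cyclic group of order $m$. This vanishes in large degrees exactly when $p\nmid m$. For $\ga=\al^p$, the fixed part of the negative bundle is the negative bundle of $\al$, and the Euler class of its complement acts invertibly in large degrees.

If $\Z_p$ acts trivially on a pair $A$ of $S^1$-spaces, there is a natural isomorphism $H^{S^1}_e(A;\F_p)\cong\bigoplus_{l\ge0}H_{e-2l}(A;\F_p)$. Indeed, by the Leray--Hirsch theorem $H^*_{S^1}(A)$ is the quotient of $H^*_{\Z_p}(A)=H^*(B\Z_p)\otimes H^*(A)$ by the multiples of $H^1(B\Z_p)$ (cf. Section 2.2 of \cite{CDZ}). The $p$-th iteration map identifies $\Lm^{t/p}$ with the fixed point set of $\Lm^t$, and it respects our order. Therefore the finite bars of the even homology of $(V,\partial)$ are exactly the pairs of type (b).

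Column reduction of $\partial:Y\to X$ gives vectors $\tilde y_\bt$ with leading terms $\bt$ such that the non-zero vectors $\partial\tilde y_\bt$ have different leading terms $\al\le\bt$. The pairs with $\al<\bt$ are the finite bars just determined. A pair $(\ga,\ga)$ occurs exactly when $x_\ga$ occurs in $\partial y_\ga$. On the graded piece belonging to $\ga$ only $\partial_1$ can be non-zero. It is non-zero exactly when the contribution of $\ga$ to equivariant homology vanishes in large degrees. It goes from $y_\ga$ to $x_\ga$ exactly when $i(\ga)$ is odd. So these pairs are those of type (a), which proves (iii) and (iv). \hb

\medskip

{\bf Theorem 3.2.} ({\bf The enhanced Morse inequality in odd degrees}) {\it Let $j$ be odd and $s\le t\le T$. Let $\#\{\cdots\}$ count the pairs $(\al,\bt)\in\cP(s,T)$ with the stated property, and let $\#_t\{\cdots\}$ count only those with $\ell(\al)>t$. Let $\rho$ be the rank of $H_{j+1}(\Lm^t,\Lm^s;\F_p)\to H_{j+1}(\Lm^T,\Lm^s;\F_p)$. Then}
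\begin{equation}\label{main}
w(j;s,T)\ge\#\{i(\al)\le j\}-\#\{i(\bt)<j\}+\#_t\{i(\al)<j\}-\#_t\{i(\bt)\le j\}-\rho .
\end{equation}

{\bf Proof.} Since $j$ is odd, $\deg y_\ga\le j$ is equivalent to $i(\ga)\le j$, and $\deg x_\ga\le j-1$ is equivalent to $i(\ga)<j$. Also $i(\ga)\le j$ implies $\deg x_\ga\le j+1$. Put $Y'=\pi_jY$ and $R=\partial_0V_{j+2}\subset V_{j+1}$. Define $\Phi:Y'\to X$ and $\Psi:Y'\to X/R$ by
$$ \Phi(y)=\pi_{j-1}\partial y,\qquad \Psi(y)=\pi_{j+1}\partial y+R . $$
Only $\partial_0$ lowers the degree, and it lowers it by one. Hence
\begin{equation}\label{proj}
\Phi(\pi_jy)=\pi_{j-1}\partial y,\qquad\Psi(\pi_jy)=\pi_{j+1}\partial y+R\qquad\mbox{for all } y\in Y.
\end{equation}
We carry out the proof in three steps.

\medskip

{\bf Step 1.} $g(j;s,T)\ge\#\{i(\al)\le j\}-\rank\Psi$.

Let $Z$ be spanned by the vectors $\pi_{j+1}\partial\tilde y_\bt$ for the pairs with $i(\al)\le j$. Their leading terms are these $\al$. So $\dim Z=\#\{i(\al)\le j\}$, and all leading terms in $Z$ have index at most $j$. By (\ref{proj}) the image of $Z$ in $X/R$ lies in the image of $\Psi$. Thus $\dim(Z\cap R)\ge\dim Z-\rank\Psi$. The vectors in $Z\cap R$ are $\partial_0$-boundaries of degree $j+1$, so their leading terms have index exactly $j$. By Lemma 3.1(i) each of these leading terms begins a bar in $\cB(s,T)$.

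\medskip

{\bf Step 2.} $\rank\Phi\le g(j-1;s,T)+\#\{i(\bt)<j\}$.

If $i(\bt)<j$ and $\bt$ is not a second entry in $\cP(s,T)$, then $\pi_j\tilde y_\bt$ lies in $\ker\Phi$ and has leading term $\bt$. If $i(\bt)=j$ and $\bt$ is not a second entry in $\cB(s,T)$, there is a $\partial_0$-cycle in $V_j$ with leading term $\bt$. It lies in $\ker\Phi$, because $\Phi=\partial_0$ on $V_j$. All these vectors have different leading terms, and the bound on the codimension of $\ker\Phi$ follows.

\medskip

{\bf Step 3.} $\rank\Psi\le\rank\Phi+\#_t\{i(\bt)\le j\}-\#_t\{i(\al)<j\}+\rho$.

Let $X^t$ be spanned by the $x_\ga$ with $\ell(\ga)\le t$. Let $U$ be spanned by those $\tilde y_\bt$ with $i(\bt)\le j$ for which $\partial\tilde y_\bt\in X^t$. Then $U'=\pi_jU$ has codimension $\#_t\{i(\bt)\le j\}$ in $Y'$. Therefore
$$ \rank\Psi\le\#_t\{i(\bt)\le j\}+\dim\Phi(U')+\dim\Psi(U'\cap\ker\Phi). $$
By (\ref{proj}), $\Phi(U')\subset X^t$. On the other hand, every $\al$ counted by $\#_t\{i(\al)<j\}$ is a leading term in the image of $\Phi$. Hence
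$$ \dim\Phi(U')\le\rank\Phi-\#_t\{i(\al)<j\}. $$
Now let $y\in U$ with $\Phi(\pi_jy)=0$. Then $\partial y\in X^t$ has no components of degree less than $j+1$. Since $\partial^2y=0$, its component of degree $j+1$ is a $\partial_0$-cycle. So $\Psi(\pi_jy)$ is a class in $H_{j+1}(\Lm^T,\Lm^s;\F_p)$ which comes from $H_{j+1}(\Lm^t,\Lm^s;\F_p)$. Thus $\dim\Psi(U'\cap\ker\Phi)\le\rho$.

\medskip

The three steps together give (\ref{main}). \hb

\medskip

The classical Morse inequality says that the left hand side of (\ref{even}) below is non-negative.

\medskip

{\bf Theorem 3.3.} ({\bf The enhanced Morse inequality in even degrees}) {\it Let $j$ be even, and suppose that only finitely many closed geodesics have index at most $j+1$. Then for every odd prime $p$,}
\begin{equation}\label{even}
\begin{split}
\sum_{e=0}^j(-1)^e(M_e-b_e)\ \ge\ &\#\{\ga\mid i(\ga)=0,\ i(\ga^p)\le j\}\\
&-\#\{\ga\mbox{ \rm good}\mid i(\ga)\mbox{ \rm odd},\ i(\ga^p)\le j\}.
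\end{split}
\end{equation}

{\bf Proof.} Since $\Lm$ is connected, every closed geodesic of index zero begins a finite bar of degree zero. Take $s=0$. Choose $T$ so large that $\Lm^{T/p}$ contains the ends of these bars and all closed geodesics of index at most $j+1$. Then $(\Lm^T,\Lm^0)$ and $(\Lm,\Lm^0)$ have the same integral equivariant homology in degrees at most $j$.

The term of degree $e\le j$ of the complex in Lemma 3.1(ii) has dimension $M_0+\dots+M_e$. The alternating sum of these dimensions is $M_0+M_2+\dots+M_j$. Let $r$ be the rank of the differential from degree $j+1$ to degree $j$. Then
$$ M_0+M_2+\dots+M_j=r+\sum_{e=0}^j(-1)^e\dim H_e^{S^1}(\Lm,\Lm^0;\F_p)\ \ge\ r+\sum_{e=0}^j(-1)^eb_e . $$
The inequality follows from the universal coefficient theorem, because $j$ is even.

For each pair in $\cP(0,T)$ with $i(\al)\le j$, the boundary $\pi_j\partial\pi_{j+1}\tilde y_\bt=\pi_j\partial\tilde y_\bt$ has leading term $\al$. So $r$ is at least the number of these pairs. The number of those of type (a) is
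$$ M_1+M_3+\dots+M_{j-1}-\#\{\ga\mbox{ good}\mid i(\ga)\mbox{ odd},\ i(\ga^p)\le j\}. $$
The number of those of type (b) is at least $\#\{\ga\mid i(\ga)=0,\ i(\ga^p)\le j\}$. This proves (\ref{even}). \hb

\medskip

{\bf Remark 3.4.} Localization for $\Z_p$ on the free loop space goes back to Hingston \cite{Hin}. Smith-type inequalities for bars were used by Shelukhin \cite{She} for Hamiltonian maps and by \c{C}ineli, Ginzburg and G\"urel \cite{CGG} for Reeb flows. The recent work on the Riemannian closed geodesic problem (\cite{Ope}, \cite{CDZ}) compares $\Lm^t$ with $\Lm^{pt}$. In particular, Proposition 2.2 of \cite{CDZ} shows that the number of finite bars of a suitable parity at the level $pt$ is at least that at the level $t$. Theorem 3.2 differs in counting the bars which cross a given Morse index. A bar with hyperbolic ends can be arbitrarily short in length. But if the indices of its ends differ, then those of their $p$-th iterates differ by at least $p$.

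\section{Applications to closed geodesics}

\subsection{Proof of Theorem 1.2}

We make the following assumption, and prove (\ref{lin}) in five steps.

\medskip

{\bf (FNH)} {\it There are infinitely many prime closed geodesics, and only finitely many of them are non-hyperbolic.}

\medskip

{\bf Step 1.} {\it Closed geodesics of mean index zero.}

\medskip

Suppose that $\hat i(c)=0$ for some prime $c$. By Lemma 2.1 every $c^m$ has index zero, so it begins a finite bar of degree zero. This bar ends at a closed geodesic of index one, because one of index zero only adds a new component. By Lemma 2.3,
$$ M_1(m\ell(c)+C)\ge m\qquad\mbox{for all } m\ge1 . $$
A hyperbolic closed geodesic of index one is prime. A non-hyperbolic one is an iterate of one of finitely many prime closed geodesics of positive mean index, so there are only finitely many of these. Hence (\ref{lin}) holds. This step has used only the finiteness of the number of non-hyperbolic prime closed geodesics.

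From now on we may assume that all mean indices are positive. Then every hyperbolic closed geodesic has positive index. By Lemma 2.1(i) there is $B_0$ such that at most $B_0$ non-hyperbolic closed geodesics have their index in any given closed interval of length $4\dim M$. We put
$$ B=4B_0+n+1 . $$

{\bf Step 2.} {\it Two consequences of Theorem 3.2.}

\medskip

Let $M^*_j(t)$ count the closed geodesics in $M_j(t)$ whose multiplicity is not divisible by $p$. We omit the argument $s$ of $g$ and $w$ when $s=0$.

\medskip

{\bf Claim 1.} {\it Let $p\ge p_0$.

(i) If $j$ is odd and $pk<j<p(k+1)$, then
$$ w(j;ps,pT)\ge 2g(k;s,T)-B . $$
The term $B$ can be dropped if no non-hyperbolic closed geodesic with length in $(s,T]$ has index at most $k+1+2\dim M$.

(ii) If $k$ is odd, $t\ge0$ and $t+C(pk+2)\le pT$, then}
$$ w(pk;pT)\ge w(k;T)+M^*_{pk}(t)-B . $$

We apply (\ref{main}) to $\cP(ps,pT)$. A pair of type (b) has the form $(\al^p,\bt^p)$ with $(\al,\bt)\in\cB(s,T)$. Replace $i(\al^p)$ and $i(\bt^p)$ by $p\,i(\al)$ and $p\,i(\bt)$. This changes nothing for hyperbolic closed geodesics. In general $|i(\ga^p)-p\,i(\ga)|<2p\dim M$ by Lemma 2.1(i). So the comparison with $j$ can be affected only when $\ga$ is non-hyperbolic and $|i(\ga)-j/p|\le2\dim M$. Each of the four counts in (\ref{main}) therefore changes by at most $B_0$. Under the extra hypothesis in (i) it does not change at all. Recall also that $i(\al)\le i(\bt)$ by (\ref{ends}).

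For (i), take $t=ps$ in (\ref{main}), so that $\rho=0$ and $\#_t=\#$. Pairs of type (a) contribute $0$. After the replacement, a bar contributes $2$ if $i(\al)\le k<i(\bt)$, and $0$ otherwise.

For (ii), take $s=0$ and $j=pk$. Lemmas 2.2(ii) and 2.3 give $\rho\le n+1$. The pairs of type (a) contribute $M^*_{pk}(t)$ in total. After the replacement, a bar contributes $1$ to the difference of the first two counts if $i(\al)\le k\le i(\bt)$, and $0$ otherwise. This gives at least $w(k;T)$. Its contribution to the difference of the last two counts is negative only if $i(\al)=i(\bt)=k$, which is impossible for odd $k$. Claim 1 is proved.

\medskip

{\bf Claim 2.} {\it Let $k$ be odd, $t\ge0$ and $T=t+C(k+2)$. Let $q\ge p_0$ be a prime with $q>T/\ell_{\min}$. Then in at least one of the intervals $(q(k-1),qk)$ and $(qk,q(k+1))$ every odd integer $j$ satisfies}
\begin{equation}\label{tr}
M_j(qT)\ge\tfrac12M_k(t)-B .
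\end{equation}

Here we work over $\F_q$. All multiplicities in $\Lm^T$ are less than $q$, so $\cP(0,T)$ contains only pairs of type (a). Thus (\ref{main}) and Lemmas 2.2(ii) and 2.3 give $w(k;T)\ge M_k(t)-B$. Hence $2g(k';T)\ge M_k(t)-B$ for $k'=k-1$ or for $k'=k$. By Claim 1(i), $w(j;qT)\ge M_k(t)-2B$ for all odd $j\in(qk',q(k'+1))$. Now (\ref{w}) gives Claim 2.

\medskip

{\bf Step 3.} {\it A prime which is the index of many prime closed geodesics.}

\medskip

Let $S$ be the family of hyperbolic prime closed geodesics of index one. By Lemma 2.1(iii),
\begin{equation}\label{pr}
\mbox{a hyperbolic closed geodesic of prime index $P$ is prime or equals $c^P$ with $c\in S$.}
\end{equation}

{\bf Claim 3.} {\it Either (\ref{lin}) holds, or some prime $p\ge p_0$ is the index of more than $2B$ hyperbolic prime closed geodesics.}

\medskip

Suppose that the second alternative fails. By (\ref{pr}),
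\begin{equation}\label{bd}
M_P\le B_0+2B+\#S\qquad\mbox{for all primes } P\ge p_0 .
\end{equation}
By (FNH) there are infinitely many hyperbolic prime closed geodesics whose indices have the same parity. Given any finite number of them, let $k$ be the product of their indices. Each has a good iterate of index $k$. Hence $\sup_kM_k=\infty$, and by Lemma 2.2(i) the supremum over odd $k$ is also infinite. For fixed $k$ and large $q$, both intervals in Claim 2 contain primes $P\ge p_0$, by the prime number theorem. So $\sup_{P\ge p_0}M_P=\infty$, and (\ref{bd}) shows that $S$ is infinite. In particular the lengths in $S$ are unbounded.

Fix primes $p_0\le p_1<p_2<P<2p_1$ and put $\theta_h=p_h/P\in(\frac12,1)$ for $h=1,2$. We show that there is $\ell_0$ with the following property:
\begin{equation}\label{desc}
\begin{split}
&\mbox{if $c\in S$, $\ell(c)\ge\ell_0$ and $h\in\{1,2\}$,}\\
&\mbox{then some $c'\in S$ satisfies } |\ell(c')-\theta_h\ell(c)|\le3C .
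\end{split}
\end{equation}
Work over $\F_p$ with $p=p_h$, and write $\ell=\ell(c)$. There are finitely many closed geodesics of index zero, hence finitely many bars of degree zero. So for large $\ell$ the geodesic $c$ ends none of them. In the complex of Lemma 3.1 with $s=0$ and $T\ge\ell$, there is then a $\partial_0$-cycle $y$ of degree one with leading term $c$. Since $\partial_0\partial_1=-\partial_1\partial_0$, Lemma 3.1(iv) shows that $\partial_1y$ is a $\partial_0$-cycle of degree two with leading term $c$. Thus $c$ begins a bar of degree two. For large $\ell$ this bar is finite, by Lemma 2.2(ii). Its other end has index at least $2$ and length at most $\ell+3C$. Hence
$$ g(1;\ell-1,\ell+3C)\ge1 . $$
For large $\ell$, Claim 1(i) applies with $k=1$ and $j=P$, without the term $B$. It gives a closed geodesic of index $P$ with length in $(p(\ell-1),p(\ell+3C)]$. Only finitely many closed geodesics of index $P$ are non-hyperbolic or prime. So for large $\ell$ this one is $(c')^P$ with $c'\in S$, which proves (\ref{desc}).

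Put $C'=3C/(1-\theta_2)$. Let $c\in S$, and let $a_1,a_2\ge0$ be integers with $\theta_1^{a_1}\theta_2^{a_2}\ell(c)\ge\ell_0+C'$. By induction from (\ref{desc}), some element of $S$ has length within $C'$ of $\theta_1^{a_1}\theta_2^{a_2}\ell(c)$. The ratio $\log\theta_1/\log\theta_2$ is irrational. So the gaps of the additive semigroup generated by $-\log\theta_1$ and $-\log\theta_2$ tend to zero at infinity. Given $z\ge\ell_0+C'$, we can therefore take $\ell(c)$ so large that $\theta_1^{a_1}\theta_2^{a_2}\ell(c)\in[z,z+1]$ for some $a_1,a_2$. Hence each interval $[z-C',z+C'+1]$ with $z\ge\ell_0+C'$ contains the length of a prime closed geodesic, and (\ref{lin}) holds. Claim 3 is proved.

\medskip

{\bf Step 4.} {\it Indices with logarithmic multiplicity.}

\medskip

By Claim 3 we may fix a prime $p\ge p_0$ and $2B+1$ hyperbolic prime closed geodesics of index $p$. Let $\lambda$ be the largest of their lengths. If $k$ is odd and $p\nmid k$, their $k$-th iterates show that
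\begin{equation}\label{gain}
M^*_{pk}(\lambda k)\ge2B+1 .
\end{equation}
Put $A=2\lambda+4C$ and $T_r=Ap^{2r}$. We construct integers $k_r$ such that
\begin{equation}\label{rec}
k_0=1,\qquad k_{r+1}=p^2k_r\pm2,\qquad w(k_r;T_r)\ge r .
\end{equation}
Whatever the signs, $k_r$ is odd, is not divisible by $p$, and lies between $\frac12p^{2r}$ and $2p^{2r}$. Hence $\lambda k_r+C(pk_r+2)\le pT_r$.

Suppose that $k_r$ has been found. Claim 1(ii) and (\ref{gain}) give
$$ g(pk_r-1;pT_r)+g(pk_r;pT_r)=w(pk_r;pT_r)\ge r+B+1 . $$
If the first summand is the larger one, put $k_{r+1}=p^2k_r-2$, which lies in $(p(pk_r-1),p^2k_r)$. Otherwise put $k_{r+1}=p^2k_r+2$, which lies in $(p^2k_r,p(pk_r+1))$. In both cases Claim 1(i) gives $w(k_{r+1};T_{r+1})\ge r+1$. This completes the construction. Since $T_r\le2Ak_r$, (\ref{w}) yields
\begin{equation}\label{log}
M_{k_r}(2Ak_r)\ge r/2\qquad\mbox{for all } r\ge0 .
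\end{equation}

{\bf Step 5.} {\it Counting prime closed geodesics.}

\medskip

We use Ingham's theorem \cite{Ing} in the following form. As $v\to\infty$, the number of primes in $(v,v+h)$ is asymptotic to $h/\log v$, uniformly for $v^{2/3}\le h\le v$.

Let $z$ be large, and let $r$ be the largest integer with $2p^{2r}\le z^{1/5}$. Then $r\ge\log z/(11\log p)$. Put
$$ k=k_r,\qquad t=2Ak,\qquad T=t+C(k+2),\qquad y=z/k,\qquad A'=2A+3C . $$
Then $T\le A'k$, $y\ge z^{4/5}$ and $y/k\ge y^{3/4}$. For each integer $0\le a\le(k-1)/6$, Ingham's theorem provides a prime
$$ q_a\in\Big[y+\frac{6ay}k,\ y+\frac{(6a+1)y}k\Big]\subset[y,2y]. $$
There are at least $k/6$ of these primes, and each of them satisfies the hypothesis of Claim 2. Since $(q_{a+1}-q_a)k\ge5y>q_{a+1}+q_a$, the intervals $(q_a(k-1),q_a(k+1))$ are pairwise disjoint. They lie in $[z/2,3z]$.

By Claim 2, (\ref{tr}) holds with $q=q_a$ on one half of each of these intervals. By Ingham's theorem this half contains at least $y/(2\log z)$ primes. Moreover $q_aT\le2A'z$. Together with (\ref{log}), this gives at least $z/(12\log z)$ primes $P\ge z/2$ with
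$$ M_P(2A'z)\ge\frac r4-B . $$
Among the closed geodesics counted here, at most $B_0$ are non-hyperbolic. If $c^P$ with $c\in S$ is one of them, then $\ell(c)\le4A'$. By (\ref{pr}) all the others are prime. Different values of $P$ give different closed geodesics. Therefore
$$ \cN(2A'z)\ \ge\ \frac{z}{12\log z}\Big(\frac{\log z}{44\log p}-B-B_0-\cN(4A')\Big) $$
for all large $z$. This proves (\ref{lin}) and completes the proof of Theorem 1.2. \hb

\subsection{Proofs of the other results}

{\bf Proof of Theorem 1.3.} By Step 1 above, all mean indices are positive. So the mean indices of all closed geodesics form a closed discrete subset of $(0,\infty)$, and each Morse index is attained by finitely many closed geodesics. Hence the minimum in (\ref{def}) is attained on a whole interval $[z_1,z_2]$, with $0<z_1<z_2$, which contains no mean index.

Let $j$ be large and even. By the prime number theorem there is a prime $p$ with $j/p\in[z_1,z_2]$. Since $p$ is large, Lemma 2.1(i) shows that $i(\ga^p)\le j$ if and only if $\hat i(\ga)<z_1$. Theorem 3.3 therefore gives
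\begin{equation}\label{exc}
\sum_{e=0}^j(-1)^e(M_e-b_e)\ge M_0-\delta(F)\qquad\mbox{for all large even } j .
\end{equation}

The rest follows the argument of \cite{DLW}, keeping track of the closed geodesics of index zero. Apply Theorem 2.4 with $\bar m\,\hat i(c_k)\ge3\dim M$ for all $k$. By (\ref{jump}) and Lemma 2.1(i), $|2m_k\hat i(c_k)-2N|<2\dim M$. So for $m>\bar m$ we have $i(c_k^m)>0$ and $i(c_k^{2m_k+m})>2N$, and also $i(c_k^{2m_k-m})<2N$ if $m<2m_k$. Together with (\ref{jump}), this shows that the closed geodesics of index at most $2N$ are exactly the following:

(1) all $c_k^m$ with $m<2m_k$;

(2) those $c_k^{2m_k}$ with $\varepsilon e_k\le0$;

(3) those $c_k^{2m_k+m}$ with $m\ge1$ and $i(c_k^m)=0$.

There are $M_0$ closed geodesics in (3). They have index $2N$, and they are good because $i(c_k)=0$ by Lemma 2.1(ii). Let $N^o_\varepsilon$ be the number of $k$ such that $\varepsilon e_k>0$, $c_k^{2m_k}$ is good and $i(c_k)$ is odd. Define $N^e_\varepsilon$ in the same way with $i(c_k)$ even. Then (\ref{sum}) gives
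$$ \sum_{e=0}^{2N}(-1)^e(M_e-b_e)=N^o_\varepsilon-N^e_\varepsilon+M_0-\frac{dn(n+1)}4 . $$
Comparing with (\ref{exc}), we obtain
$$ N^o_\varepsilon\ge\frac{dn(n+1)}4-\delta(F)\qquad\mbox{for }\varepsilon=\pm1 . $$
The prime closed geodesics counted by $N^o_1$ and by $N^o_{-1}$ are different, and they all have odd index. They are non-hyperbolic because $e_k\ne0$. \hb

\medskip

{\bf Proof of Theorem 1.1.} Suppose that (\ref{lin}) fails and that only finitely many prime closed geodesics are non-hyperbolic. By Theorem 1.2 there are finitely many prime closed geodesics. As above, their mean indices are positive, so finitely many closed geodesics have index zero. By (I) there is $z>0$ which is larger than the mean indices of these, and smaller than the mean indices of all prime closed geodesics of odd index. Every good closed geodesic of odd index is an iterate of a prime one of odd index. So both sets in (\ref{def}) are empty for this $z$. Thus $\delta(F)=0$, and Theorem 1.3 completes the proof. \hb

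\medskip

{\bf Proof of Corollary 1.4.} In case (i) all indices are positive, by Theorem 1.3 of \cite{DLW}. So (I) holds and Theorem 1.1 applies. In case (ii) there are infinitely many prime closed geodesics, by Theorem 1.5 of \cite{DLW}, and Theorem 1.2 applies.

In case (iii) it is again enough, by Theorem 1.2, to exclude that there are finitely many prime closed geodesics. If there were, all indices would be positive by Step 1 of Section 4.1, and so $\delta(F)=0$. For even $d$ this contradicts Theorem 1.3. For odd $d$ the manifold is a rational homotopy sphere, and the Riemannian case is excluded by Hingston's theorem \cite{Hin}. \hb

\begin{thebibliography}{BMW0}\setlength{\itemsep}{-0.5mm}
\bibitem[Ano]{Ano} D. V. Anosov, Geodesics in Finsler geometry. Proc. I.C.M. (Vancouver, 1974), Vol. 2, 293--297.
\bibitem[BaK]{BaK} V. Bangert and W. Klingenberg, Homology generated by iterated closed geodesics. {\it Topology} 22 (1983), 379--388.
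\bibitem[BaL]{BaL} V. Bangert and Y. Long, The existence of two closed geodesics on every Finsler 2-sphere. {\it Math. Ann.} 346 (2010), 335--366.
\bibitem[Bar]{Bar} S. A. Barannikov, The framed Morse complex and its invariants. {\it Adv. Soviet Math.} 21 (1994), 93--115.
\bibitem[BMW]{BMW} J. Block, F. Manin and S. Weinberger, Persistent homology of function spaces. Preprint (2025).
\bibitem[Bot]{Bot} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory. {\it Comm. Pure Appl. Math.} 9 (1956), 171--206.
\bibitem[CDZ]{CDZ} Z. Chen, S. Deng and H. Zhang, Infinitely many closed geodesics on manifolds with finite fundamental group. arXiv:2612.19995.
\bibitem[CGG]{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures. Preprint (2024).
\bibitem[DLW]{DLW} H. Duan, Y. Long and W. Wang, The enhanced common index jump theorem for symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds. {\it Calc. Var. PDE} 55 (2016). arXiv:1510.02872.
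\bibitem[DuX1]{DuX1} H. Duan and D. Xie, Multiplicity of closed geodesics on bumpy Finsler manifolds with elliptic closed geodesics. arXiv:2201.10975.
\bibitem[DuX2]{DuX2} H. Duan and D. Xie, Closed geodesics and the growth of free loop homology. arXiv:2612.43137.
\bibitem[GGM]{GGM} V. L. Ginzburg, B. Z. G\"urel and L. Macarini, Multiplicity of closed Reeb orbits on prequantization bundles. {\it Israel J. Math.} 228 (2018), 407--453.
\bibitem[GrM]{GrM} D. Gromoll and W. Meyer, Periodic geodesics on compact Riemannian manifolds. {\it J. Diff. Geom.} 3 (1969), 493--510.
\bibitem[Gro]{Gro} M. Gromov, Homotopical effects of dilatation. {\it J. Diff. Geom.} 13 (1978), 303--310.
\bibitem[Hin]{Hin} N. Hingston, Equivariant Morse theory and closed geodesics. {\it J. Diff. Geom.} 19 (1984), 85--116.
\bibitem[Ing]{Ing} A. E. Ingham, On the difference between consecutive primes. {\it Quart. J. Math.} 8 (1937), 255--266.
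\bibitem[Jon]{Jon} J. D. S. Jones, Cyclic homology and equivariant homology. {\it Invent. Math.} 87 (1987), 403--423.
\bibitem[Kat]{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems. {\it Math. USSR-Izv.} 7 (1973), 535--571.
\bibitem[Lon]{Lon} Y. Long, Index Theory for Symplectic Paths with Applications. Progress in Math. 207, Birkh\"auser, 2002.
\bibitem[NaR]{NaR} A. Nabutovsky and R. Rotman, Length of geodesics and quantitative Morse theory on loop spaces. {\it Geom. Funct. Anal.} 23 (2013), 367--414.
\bibitem[Ope]{Ope} OpenAI, Infinitely many closed geodesic images on every Riemannian sphere. Preprint (2026).
\bibitem[Rad1]{Rad1} H.-B. Rademacher, On the average indices of closed geodesics. {\it J. Diff. Geom.} 29 (1989), 65--83.
\bibitem[Rad2]{Rad2} H.-B. Rademacher, Morse-Theorie und geschlossene Geod\"atische. {\it Bonner Math. Schr.} 229 (1992).
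\bibitem[She]{She} E. Shelukhin, On the Hofer--Zehnder conjecture. {\it Ann. of Math.} 195 (2022), 775--839.
\bibitem[ShZ]{ShZ} E. Shelukhin and J. Zhang, Hyperbolic to infinitely many geodesics on spheres. arXiv:2612.21428.
\bibitem[ViS]{ViS} M. Vigu\'e-Poirrier and D. Sullivan, The homology theory of the closed geodesic problem. {\it J. Diff. Geom.} 11 (1976), 633--644.
\bibitem[Wan]{Wan} W. Wang, On a conjecture of Anosov. {\it Adv. Math.} 230 (2012), 1597--1617.
\bibitem[Zil]{Zil} W. Ziller, Geometry of the Katok examples. {\it Ergod. Th. \& Dynam. Sys.} 3 (1982), 135--157.
\end{thebibliography}

\end{document}
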